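\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hyp}{Hyp}

\begin{document}

\begin{center}
\LARGE\bf The $K$-Theory of\\ Locally-Scalar Representations\\
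of an Arbitrary Finite Graph
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Preface}

One part of Gabriel's theorem says that an indecomposable representation of a
Dynkin quiver is determined by its dimension. Kruglyak and Roiter \cite{KR}
carried this to Hilbert spaces. They introduced locally-scalar representations
of a graph and proved that, for a Dynkin graph, an indecomposable one is
determined by its dimension and its character.

For other graphs this fails. Extended Dynkin graphs have continuous families
of representations \cite{RKN}, and larger star-shaped graphs have
infinite-dimensional irreducible ones \cite{Ost}. The representations with a
given character $f$ are those of a single $C^*$-algebra $A(G,f)$. Already for
stars this algebra need not be of type I, or even exact \cite{KRS,Shu}, so a
list of its representations is out of reach. It remains to find the invariants
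of $A(G,f)$ and to tell these algebras apart. Both questions appear in
Shulman's paper \cite{Shu}. Algebras of the same kind have recently been
proposed by Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP} as the
topological spaces underlying the noncommutative K\"ahler geometry of quivers.
We know of no earlier computation of the $K$-theory of $A(G,f)$ in a case
where it is not of type I. For stars, the best result we know is Hadwin's
construction of a free direct summand in $K_0$, reported in \cite{Shu}.

We compute the $K$-theory for every finite graph and every real character
(Theorem~\ref{main}). \emph{The algebra $A(G,f)$ is equivalent to $\C^m$ in
$E$-theory. Its $K_1$-group vanishes, and its $K_0$-group is free and is
generated by the vertex projections.} The relations between these generators
are the linear equations satisfied by the dimensions of all finite-dimensional
representations that are close enough to being locally-scalar. The reason is
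that the theorem of Kruglyak and Roiter extends to all graphs once equivalence
is replaced by homotopy: \emph{over any $C^*$-algebra, a locally-scalar
representation is determined by its dimension and character, up to stable
homotopy through representations arbitrarily close to locally-scalar ones.}

The theorem covers the algebras of \cite{HKKP} for all acyclic quivers. It
also applies to the algebra $\cP_{n,\lambda}$ of $n$ projections with sum
$\lambda$. We find its $K$-groups and prove Shulman's conjecture that
$\cP_{n,\lambda}\cong\cP_{n,\mu}$ only for $\mu=\lambda$ and $\mu=n-\lambda$
(Theorem~\ref{proj}).

In \S~2 we prove an approximate form of King's theorem \cite{King} over an
arbitrary $C^*$-algebra. It combines operator scaling \cite{Gur}, a
perturbation modelled on that of Uhlenbeck and Yau \cite{UY}, and Thompson's
contraction argument \cite{Tho}. In \S~3 we describe the category generated by
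the quiver representations of slope close to zero. Here we adapt Langton's
elementary modifications \cite{Lan}, and the finite-length argument used by
Asai \cite{Asai} for the interior of a stability chamber. In \S~4 the two are
combined to prove the main theorem. Its commutative prototype is the theorem of
King and Walter \cite{KW} that tautological classes generate the cohomology of
fine moduli spaces of acyclic quivers. Sums of projections are treated in \S~5.

\section{Basic definitions}

A graph $G$ has a finite set $G_v$ of vertices and a finite set of oriented
edges. An oriented edge $\gamma$ has a source $s(\gamma)$, a target
$t(\gamma)$ and a reverse $\bar\gamma\ne\gamma$, with
$s(\bar\gamma)=t(\gamma)$ and $\bar{\bar\gamma}=\gamma$. Loops and multiple
edges are allowed. The adjacency matrix $J$ is given by
$(Jx)_i=\sum_{s(\gamma)=i}x_{t(\gamma)}$.

Let $B$ be a unital $C^*$-algebra. By a \emph{$B$-module} we mean a finitely
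generated projective right Hilbert module. Every $B$-linear map between such
modules has an adjoint, and every direct summand has an orthogonal complement.

A \emph{representation} $V$ of $G$ over $B$ consists of $B$-modules $V_i$,
$i\in G_v$, and maps $\Gamma_\gamma:V_{s(\gamma)}\to V_{t(\gamma)}$ with
$\Gamma_{\bar\gamma}=\Gamma_\gamma^*$. Its \emph{dimension} is
$\dim V=([V_i])_i\in\Z^{G_v}\otimes K_0(B)$. Representations over $\C$ are
called \emph{finite-dimensional}. If $R$ is finite-dimensional and $E$ is a
$B$-module, then $R\otimes E$ is a representation over $B$.

A \emph{character} is a function $f:G_v\to(0,\infty)$. (A vertex with $f_i=0$
would only add a summand $\C$ to the algebra defined below.) We fix $f$. For
$\eps\ge0$ we call $V$ an \emph{$\eps$-representation} if
\begin{equation}\label{rel}
e^{-\eps}f_i\ \le\ \sum_{s(\gamma)=i}\Gamma_\gamma^*\Gamma_\gamma\ \le\
e^{\eps}f_i\qquad(i\in G_v).
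\end{equation}
For $\eps=0$ this says that $V$ is \emph{locally-scalar} with character $f$.

Let $A_\eps$ be the universal unital $C^*$-algebra generated by orthogonal
projections $p_i$ with sum $1$ and elements
$\Gamma_\gamma=p_{t(\gamma)}\Gamma_\gamma p_{s(\gamma)}=\Gamma_{\bar\gamma}^*$
that satisfy (\ref{rel}) in the corners $p_iA_\eps p_i$. It may be zero. Put
$A=A(G,f)=A_0$. The representations of $A$ on Hilbert spaces are the
locally-scalar representations of \cite{KR}. For $\delta\le\eps$ there is a
canonical surjection $q_{\eps\delta}:A_\eps\to A_\delta$, and $A$ is the
inductive limit of the $A_\eps$ as $\eps\to0$.

An $\eps$-representation over $B$ is the same as a unital $*$-homomorphism
$A_\eps\to\End_B(\bigoplus V_i)$, so it has a class in $KK(A_\eps,B)$. The
modules $p_iA_\delta$ form the \emph{tautological} $\delta$-representation
over $A_\delta$. Its class in $KK(A_\eps,A_\delta)$ is $[q_{\eps\delta}]$.

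We identify unitarily equivalent representations. A \emph{path} of
representations is a norm-continuous family of maps $\Gamma_\gamma$ on fixed
modules. We write $V\sim_\eps V'$ if $V$ and $V'$ are joined by a path of
$\eps$-representations. In this case they have the same class in
$KK(A_\eps,B)$.

Representations $V$ and $V'$ are \emph{congruent} if
$\Gamma'_\gamma=g_{t(\gamma)}^*\Gamma_\gamma g_{s(\gamma)}$ for some
invertible maps $g_i:V'_i\to V_i$. By polar decomposition, they are then
joined by a path of congruent representations.

\smallskip
{\bf Example 1.} Let $G$ have one vertex and $g\ge1$ loops, and let $f=2$.
Taking real and imaginary parts, we see that $A$ is the universal
$C^*$-algebra of $2g$ self-adjoint elements whose squares add up to $1$. This
is a free sphere of Banica and Goswami \cite{BG}. For $g=1$ it is Example~2 of
\cite{KR}, and its $K$-theory was studied by Nagy \cite{Nagy}.

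\smallskip
{\bf Example 2.} Let $G_n$ be the star with centre $0$ and leaves
$1,\dots,n$. Put $f_0=\lambda$ and $f_i=1$ at the leaves. The generator
$\Gamma_i$ from the $i$-th leaf to the centre has $\Gamma_i^*\Gamma_i=p_i$,
and $P_i=\Gamma_i\Gamma_i^*$ is a projection equivalent to $p_i$. Hence $p_0$
is full, and $p_0Ap_0$ is the universal algebra $\cP_{n,\lambda}$ of $n$
projections with $P_1+\dots+P_n=\lambda$. The set
$\Sigma_n=\{\lambda:\cP_{n,\lambda}\ne0\}$ was found in \cite{KRS}. For
$n\ge4$ it contains the segment $[\alpha_n,\beta_n]$ between the roots of
$\lambda^2-n\lambda+n$. Hadwin's result is that on this segment
$K_0(\cP_{n,\lambda})$ has a direct summand $\Z^n$.

\smallskip
{\bf Example 3.} Let $\Omega$ be a finite quiver without oriented cycles, and
let $\vartheta_i$ be real numbers attached to its vertices. The algebra
$C(\Omega,\vartheta)$ of \cite{HKKP} is the universal $C^*$-algebra generated
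by the vertex projections $p_i$ and the arrows $x_a$, with the relations
\begin{equation}\label{moment}
\sum_{s(a)=i}x_a^*x_a-\sum_{t(a)=i}x_ax_a^*=\vartheta_ip_i .
\end{equation}
We show that $M_2(C(\Omega,\vartheta))$ has the form $A(G,f)$.

Starting from the sinks, define $r_i=|\vartheta_i|+\sum_{s(a)=i}r_{t(a)}$.
Then (\ref{moment}) gives $\|\sum_{t(a)=i}x_ax_a^*\|\le r_i$. Starting from
the sources, choose $c_i>r_i$ with
$c_i>\sum_{t(a)=i}(c_{s(a)}+\vartheta_{s(a)})$. Let $G$ have vertices $i'$ and
$i''$, an edge $y_i$ from $i'$ to $i''$, and an edge $z_a$ from $s(a)'$ to
$t(a)''$ for each arrow $a$. Put $f_{i'}=c_i+\vartheta_i$ and $f_{i''}=c_i$.
The relations of $A(G,f)$ are
\[
y_i^*y_i+\sum_{s(a)=i}z_a^*z_a=(c_i+\vartheta_i)p_{i'},\qquad
y_iy_i^*+\sum_{t(a)=i}z_az_a^*=c_ip_{i''}.
\]
By the choice of $c_i$, each $y_iy_i^*$ is invertible in its corner.

Now use induction from the sinks. If $\|z_a\|^2\le r_{t(a)}$ for the arrows
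leaving $i$, then $y_i^*y_i$ is invertible too. So $y_i=u_i|y_i|$ with
$u_i^*u_i=p_{i'}$ and $u_iu_i^*=p_{i''}$. The elements $x_a=u_{t(a)}^*z_a$
satisfy (\ref{moment}) at $i$, and therefore $\|z_a\|^2\le r_i$ for the arrows
entering $i$. Conversely, a solution of (\ref{moment}) and matrix units $u_i$
give a solution of the relations of $A(G,f)$, namely $z_a=u_{t(a)}x_a$ and
$y_i=u_i(c_i-\sum_{t(a)=i}x_ax_a^*)^{1/2}$. The two constructions are mutually
inverse.

\section{Scaling of representations}

Let $Q$ be the quiver with two vertices $i^+,i^-$ for each $i\in G_v$ and an
arrow $s(\gamma)^+\to t(\gamma)^-$ for each oriented edge $\gamma$. A
\emph{$Q$-module over $B$} is a representation $X=(X_{i^\pm},x_\gamma)$ of $Q$
in $B$-modules. Morphisms of $Q$-modules must commute with the $x_\gamma$, but
not with their adjoints. The \emph{dual} $X^*$ has $X^*_{i^\pm}=X_{i^\mp}$ and
the maps $x_{\bar\gamma}^*$. Duality is exact and contravariant.

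A representation $V$ of $G$ gives a $Q$-module $\widehat V$ with
$\widehat V_{i^\pm}=V_i$ and the maps $\Gamma_\gamma$. We have
$\widehat V^*=\widehat V$, and congruent representations give isomorphic
$Q$-modules.

We shall enlarge representations as follows. Let $N=(N_{i^\pm},n_\gamma)$ be a
$Q$-module, and let $\xi_\gamma:V_{s(\gamma)}\to N_{t(\gamma)^-}$ be arbitrary
maps. Define a representation $W=W(N,V,\xi)$ of $G$ on the modules
$N_{i^+}\oplus V_i\oplus N_{i^-}$ by the matrices
\[
\begin{bmatrix}
0&0&n_{\bar\gamma}^*\\
0&\Gamma_\gamma&\xi_{\bar\gamma}^*\\
n_\gamma&\xi_\gamma&0
\end{bmatrix}.
\]
The first two columns and the last two rows define a submodule $X$ of
$\widehat W$, and there are exact sequences
\begin{equation}\label{ext}
0\to N\to X\to\widehat V\to0,\qquad 0\to X\to\widehat W\to N^*\to0 .
\end{equation}
The first is the extension with cocycle $\xi$. Put $\Hyp(N)=W(N,0,0)$. Its
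$Q$-module is $N\oplus N^*$, and an isomorphism $N\cong N'$ induces a
congruence between $\Hyp(N)$ and $\Hyp(N')$.

For a nonzero finite-dimensional $Q$-module $X$ put
\[
a(X)=\sum_if_i\dim X_{i^+},\qquad b(X)=\sum_if_i\dim X_{i^-},\qquad
\varphi(X)=\tfrac12\log\frac{a(X)}{b(X)} .
\]
We call $\varphi(X)\in[-\infty,\infty]$ the \emph{slope} of $X$, and we write
$\theta=a-b$. Duality changes the sign of the slope. A module is \emph{stable}
if all its nonzero proper submodules have smaller slope.

For an interval $I$, let $\cC_I$ consist of the finite-dimensional modules
whose Harder--Narasimhan factors all have slopes in $I$. We write $\cC_{<t}$,
$\cC_{\ge t}$ and so on for half-lines, and $\cC_\eps=\cC_{(-\eps,\eps)}$. The
pairs $(\cC_{\ge t},\cC_{<t})$ and $(\cC_{>t},\cC_{\le t})$ are torsion pairs.
The torsion submodules of $X$ are denoted by $X_{\ge t}$ and $X_{>t}$.

Let $\eps>0$. A $Q$-module over $B$ is \emph{$\eps$-bounded} if it is
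isomorphic to one that satisfies, for some $\delta\in[0,\eps)$ and all $i$,
\begin{equation}\label{bd}
\sum_{s(\gamma)=i}x_\gamma^*x_\gamma\ge e^{-\delta}f_i,\qquad
\sum_{t(\gamma)=i}x_\gamma x_\gamma^*\le e^{\delta}f_i .
\end{equation}
A representation $V$ of $G$ is \emph{$\eps$-bounded} if $\widehat V$ is. For
instance, a $\delta$-representation with $\delta<\eps$ is $\eps$-bounded.

\begin{lemma}\label{bounded}
1. An extension of $\eps$-bounded $Q$-modules is $\eps$-bounded.

2. If $X\in\cC_{<\eps}$ and $E$ is a $B$-module, then $X\otimes E$ is
$\eps$-bounded.

3. If a representation of $Q$ on Hilbert spaces of any dimension satisfies
(\ref{bd}), then its finite-dimensional submodules lie in $\cC_{\le\delta}$.
\end{lemma}

\begin{proof}
1. An extension is given by block triangular matrices. Multiplying the
off-diagonal blocks by a small positive number does not change its isomorphism
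class. After this, (\ref{bd}) holds with a slightly larger $\delta$.

2. We may take $E=\C$, and by part 1 we may assume that $X$ is stable of slope
$t<\eps$. If $t=-\infty$, then $X$ is concentrated at a sink and (\ref{bd}) is
trivial. Let $t$ be finite, and suppose first that $f$ is rational. King's
theorem \cite[Proposition 6.5]{King}, applied to the weight $b(X)a-a(X)b$,
gives inner products for which the two sums in (\ref{bd}) equal $e^{-t}f_i$
and $e^tf_i$. If $f$ is not rational, then $X$ is still stable for all nearby
rational characters. Since $t<\eps$, one of them gives (\ref{bd}).

3. A finite-dimensional submodule $X'$ with the induced inner products again
satisfies (\ref{bd}). Taking traces gives
$e^{-\delta}a(X')\le e^\delta b(X')$. The same holds for all submodules of
$X'$.
\end{proof}

The next proposition turns these one-sided inequalities into the two-sided
inequalities (\ref{rel}), continuously in families.

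\begin{proposition}\label{scale}
1. An $\eps$-bounded representation of $G$ is congruent to an
$\eps$-representation.

2. If two $\eps$-representations $V_0$, $V_1$ are joined by a path of
$\eps$-bounded representations, then $V_0\sim_\eps V_1$.
\end{proposition}

\begin{proof}
Let $V\ne0$ be a representation. On the $C^*$-algebra
$\bigoplus_i\End_B(V_i)$ consider the positive linear map
\[
\Phi(h)_i=f_i^{-1}\sum_{s(\gamma)=i}\Gamma_\gamma^*h_{t(\gamma)}\Gamma_\gamma .
\]
Condition (\ref{rel}) says that $e^{-\eps}\le\Phi(1)\le e^\eps$. The
congruence by $h^{1/2}$ replaces $\Phi(1)$ by $h^{1/2}\Phi(h)h^{1/2}$.

Suppose that an isomorphism $(g_+,g_-)$ carries $\widehat V$ to a module
satisfying (\ref{bd}). Put $u=g_-^*g_-$ and $v=(g_+^*g_+)^{-1}$. Then, for
some $\kappa\ge0$,
\begin{equation}\label{uv}
\Phi(u)\ge e^{-\delta}v^{-1},\qquad\Phi(v)\le e^\delta u^{-1},\qquad
e^{-\kappa}\le u,v\le e^\kappa .
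\end{equation}
For an $\eps$-representation, (\ref{uv}) holds with $u=v=1$, $\kappa=0$ and
$\delta=\eps$.

Assume (\ref{uv}). Then $\Phi(1)$ is invertible, so $\Psi(h)=\Phi(h)^{-1}$ is
defined on the cone of positive invertible elements. This map reverses the
order and is homogeneous of degree $-1$. The cone is complete in the Thompson
metric
\[
d(h,h')=\min\{c:\ e^{-c}h\le h'\le e^ch\},
\]
which induces the norm topology, and $\Psi$ does not increase distances. For
$0\le r<1$ the map $h\mapsto h^r$ is operator monotone, and hence
$r$-Lipschitz for $d$. By the contraction principle, the equation
\[
h=\Psi(h)^r
\]
has a unique solution, and it depends continuously on $V$ and $r$. Let
$V^{(r)}$ be obtained from $V$ by the congruence $h^{1/2}$. Note that
$V^{(0)}=V$.

We estimate $h$. Let $z$ be the least real number with
$e^{-z}u\le h\le e^zv$. By (\ref{uv}),
\[
e^{-z-\delta}u\le e^{-z}\Psi(v)\le\Psi(h)\le e^z\Psi(u)\le e^{z+\delta}v .
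\]
Raise these inequalities to the power $r$, and use
$u^r\ge e^{-(1-r)\kappa}u$ and $v^r\le e^{(1-r)\kappa}v$. By the minimality of
$z$ we get $z\le r(z+\delta)+(1-r)\kappa$. Therefore
\[
\|\log h\|\le z+\kappa\le\frac{r\delta}{1-r}+2\kappa .
\]
For $r>0$ we have $h^{1/2}\Phi(h)h^{1/2}=h^{-(1-r)/r}$. So $V^{(r)}$ is an
$\eps'$-representation with
\begin{equation}\label{err}
\eps'=\delta+2\kappa\,\frac{1-r}r .
\end{equation}
Taking $r$ close to $1$ proves part 1.

Let $V_y$, $0\le y\le1$, be a path of $\eps$-bounded representations. If
(\ref{uv}) holds at one point of the path, then it holds at nearby points with
the same $u,v$ and a slightly larger $\delta$. By compactness, one
$\delta<\eps$ and one $\kappa$ serve for the whole path. So there is $r_0<1$
such that all the $V_y^{(r_0)}$ are $\eps$-representations. At the endpoints,
(\ref{err}) with $\kappa=0$ shows that $V_0^{(r)}$ and $V_1^{(r)}$ are
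$\eps$-representations for all $r$. Thus
$V_0\sim_\eps V_0^{(r_0)}\sim_\eps V_1^{(r_0)}\sim_\eps V_1$.
\end{proof}

\section{Modules of small slope}

In this section $Q$-modules are finite-dimensional unless we say otherwise.
Let $\cD$ be their bounded derived category. Let $\cH\subset\cD$ consist of
the complexes $X$ with $H^0X\in\cC_{>0}$, $H^{-1}X\in\cC_{\le0}$ and no other
cohomology. This is the heart of a bounded $t$-structure \cite{HRS}. In
particular $K_0(\cH)=K_0(\cD)$. The additive function $\theta$ is nonnegative
on $\cH$.

Let $\cN_\eps$ be the smallest Serre subcategory of $\cH$ containing
$\cC_{(0,\eps)}$ and $\cC_{(-\eps,0]}[1]$. Let $\cS_\eps$ be the smallest
strictly full triangulated subcategory of $\cD$ containing $\cC_\eps$. Duality
preserves $\cS_\eps$.

\begin{lemma}\label{length}
1. A complex lies in $\cS_\eps$ if and only if its cohomology objects with
respect to $\cH$ lie in $\cN_\eps$.

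2. Every object of $\cH/\cN_\eps$ has finite length.

3. There is $\eps_0>0$ such that $\cN_\eps$ and $\cS_\eps$ do not depend on
$\eps\in(0,\eps_0]$.
\end{lemma}

\begin{proof}
1. Let $0\to X\to C\to Y\to0$ be exact in $\cH$, with $C\in\cC_{(0,\eps)}$.
The ordinary cohomology sequence shows that $X$ is a module, so
$X\in\cC_{>0}$. It also gives an exact sequence $0\to H^{-1}Y\to X\to C$.
Hence $X\in\cC_{(0,\eps)}$.

Similarly, let $0\to X\to C[1]\to Y\to0$ be exact in $\cH$, with
$C\in\cC_{(-\eps,0]}$. Then $Y=Y'[1]$ with $Y'\in\cC_{\le0}$, and
$C\to Y'\to H^0X\to0$ is exact. Hence $Y'\in\cC_{(-\eps,0]}$.

Thus every subquotient of a generator of $\cN_\eps$ is, up to a shift, the
cone of a morphism between two modules from $\cC_\eps$. The objects of
$\cN_\eps$ are iterated extensions of such subquotients, so
$\cN_\eps\subset\cS_\eps$. Conversely, the complexes with cohomology in
$\cN_\eps$ form a triangulated subcategory that contains $\cC_\eps$.

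2. If $X\in\cH$ is not in $\cN_\eps$, then $H^0X$ or $H^{-1}X$ has a
Harder--Narasimhan factor whose slope has absolute value at least $\eps$. All
the factors make nonnegative contributions to $\theta(X)$. So
$\theta(X)\ge c$, where $c=(1-e^{-2\eps})\min f_i$. It follows that any
$Y\in\cH$ has length at most $\theta(Y)/c$ in the quotient.

3. Let $L_\eps\subset K_0(\cD)\otimes\mathbb Q$ be the subspace spanned by the
classes of the modules from $\cC_\eps$. By part 1 it contains the classes of
all objects of $\cN_\eps$. Length in $\cH/\cN_\eps$ is an additive function on
$\cH$, hence a linear function on $K_0(\cD)$, and it vanishes on $L_\eps$.
Therefore $\cN_\eps=\{X\in\cH:[X]\in L_\eps\}$. The subspaces $L_\eps$
decrease as $\eps\to0$, so they stabilize.
\end{proof}

We fix such an $\eps_0$ and write $\cN=\cN_{\eps_0}$, $\cS=\cS_{\eps_0}$.

\begin{lemma}\label{langton}
Let $0<\eps\le\eps_0$. For every module $X$ there is an exact sequence
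$0\to N\to M\to X\to0$ such that $N\in\cC_\eps$ and
$\Hom_\cD(M_{\ge\eps},Y)=0$ for all $Y\in\cS$.
\end{lemma}

\begin{proof}
Put $w=a-e^{2\eps}b$. This function is nonnegative on $\cC_{\ge\eps}$. On
nonzero modules from $\cC_{<\eps/2}$ it is at most $-c$, where
$c=(e^{2\eps}-e^\eps)\min f_i$.

Start with $M=X$ and $N=0$, and write $U=M_{\ge\eps}$. Suppose that
$\Ext^1(U,C)\ne0$ for some $C\in\cC_{\eps/2}$. The category of $Q$-modules is
hereditary, so $\Ext^1(M,C)\to\Ext^1(U,C)$ is onto. Hence there is an
extension $0\to C\to M'\to M\to0$ that does not split over $U$. The kernel of
$M'\to X$ is again in $\cC_\eps$.

Let $U'=M'_{\ge\eps}$. Its image $U''$ in $M$ lies in $U$, and
$w(U'')\le w(U)$ because $U/U''\in\cC_{\ge\eps}$. If $U'\cap C\ne0$, then
$w(U')\le w(U)-c$. If $U'\cap C=0$, then $U'\cong U''$, and $U''\ne U$ because
the extension does not split over $U$. In this case $w(U')\le w(U)$ and
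$\dim_\C U'<\dim_\C U$.

Replace $M$ by $M'$ and repeat. The first case can occur only finitely many
times, and the second only finitely many times in a row. So we reach an $M$
with $\Ext^1(U,C)=0$ for all $C\in\cC_{\eps/2}$. Also $\Hom(U,C)=0$, by
comparison of slopes. These modules $C$ generate $\cS$.
\end{proof}

Let $\cW$ be the category of modules that lie in $\cS$. It is closed under
duality. For a morphism $\sigma:F_1\to F_0$ of projective modules and a module
$X$, write $\sigma_X$ for the induced map $\Hom(F_0,X)\to\Hom(F_1,X)$.

\begin{proposition}\label{sigma}
There is a morphism $\sigma:F_1\to F_0$ of projective modules with the
following properties.

1. The map $\sigma_X$ is injective for $X\in\cC_{<\eps_0}$ and surjective for
$X\in\cC_{>-\eps_0}$.

2. The map $\sigma_X$ is bijective if and only if $X\in\cW$.

Moreover, for $X\in\cW$ and $0<\eps\le\eps_0$ there is an exact sequence
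\begin{equation}\label{res}
0\to N\to M\to X\to0,\qquad N\in\cC_\eps,\quad M\in\cC_{<\eps}.
\end{equation}
\end{proposition}

\begin{proof}
If $X\in\cW$, then the module $M$ of Lemma~\ref{langton} lies in $\cS$. So the
inclusion $M_{\ge\eps}\to M$ is zero. This proves (\ref{res}).

Next we show that the morphism spaces of $\cH/\cN$ are finite-dimensional. By
Lemma~\ref{length} it suffices to consider endomorphisms of simple objects. A
simple object is the image of a module $X\in\cC_{>0}$, or of $X[1]$ with
$X\in\cC_{\le0}$.

In the first case apply Lemma~\ref{langton} with $\eps=\eps_0$, and put
$X'=M_{\ge\eps_0}$. Since $M\in\cC_{>-\eps_0}$, we have $M/X'\in\cC_{\eps_0}$.
So the cone of $X'\to X$ lies in $\cS$, and $X'\cong X$ in $\cH/\cN$. Both
$\Hom(X',-)$ and $\Ext^1(X',-)$ vanish on $\cN$. Hence $X'$ has the same
endomorphisms in $\cH/\cN$ as in $\cH$, and these form a finite-dimensional
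space.

In the second case apply the same construction to $X^*\in\cC_{\ge0}$ and
dualize. We get a morphism $X\to X'$ with cone in $\cS$, where
$X'\in\cC_{\le-\eps_0}$ and $\Hom_\cD(\cS,X')=0$. Then $X[1]\cong X'[1]$ in
$\cH/\cN$, and the dual argument applies.

We now use two known theorems. First, an essentially small $\C$-linear abelian
category with objects of finite length and finite-dimensional morphism spaces
is equivalent to the category of finite-dimensional comodules over a coalgebra
(Takeuchi; see \cite[Theorem 1.9.15]{EGNO}). So there is a faithful exact
linear functor $\omega$ from $\cH/\cN$ to finite-dimensional vector spaces.
Second, a linear cohomological functor $T$ from $\cD$ to vector spaces with
$\sum_j\dim T(X[j])<\infty$ for all $X$ is representable (Bondal and Kapranov;
see \cite[Theorem 1.3]{BVdB}, applied to $\cD^{\rm op}$). Hence there is
$Z\in\cD$ with
\[
\Hom_\cD(Z,X)\cong\omega(H^0_\cH X)\qquad(X\in\cD).
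\]

For a module $X$ this gives
\[
\Hom(Z,X)=\omega(X_{>0}),\qquad\Hom(Z,X[1])=\omega\big((X/X_{>0})[1]\big),
\]
and $\Hom(Z,X[j])=0$ for $j\ne0,1$. Taking $X$ simple, we see that the minimal
projective complex representing $Z$ has the form $\sigma:F_1\to F_0$, in
degrees $-1$ and $0$. The two spaces displayed are then $\Ker\sigma_X$ and
$\Coker\sigma_X$. Part 1 follows from the definition of $\cN$. Part 2 follows
from Lemma~\ref{length}, because $\omega$ is faithful.
\end{proof}

Put $U=\Coker\sigma$ and $F=\Ker\sigma$. As the path algebra $\Lambda$ of $Q$
is hereditary, $F$ is projective and
\[
\Ker\sigma_X=\Hom(U,X),\qquad\Coker\sigma_X\cong\Ext^1(U,X)\oplus\Hom(F,X).
\]
By the injectivity in part 1, $U\in\cC_{\ge\eps_0}$. By the surjectivity,
$\Ext^1(U,U)=0$ and $\Hom(F,U)=0$.

For such a pair $(U,F)$ the theory of perpendicular categories
(\cite[\S~4]{GL}, \cite[\S~2]{Sch1}) gives a finite-dimensional hereditary
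algebra $\Lambda'$ and an epimorphism of rings $\Lambda\to\Lambda'$, in
general not surjective, with the following property. \emph{A $\Lambda$-module
$Y$ is a $\Lambda'$-module if and only if $\sigma_Y$ is bijective.} In
particular, $\cW$ is the category of finite-dimensional $\Lambda'$-modules.

We shall need the ``if'' part for $Y$ of infinite dimension, and the usual
construction gives it. Delete the vertices corresponding to the summands of
$F$, and take a universal extension $0\to\Lambda\to\Lambda_1\to U^r\to0$. As a
$\Lambda$-module, $\Lambda'$ is the quotient of $\Lambda_1$ by the sum of the
images of all maps $U\to\Lambda_1$. Hence
$\Hom(\Lambda',Y)=\Hom(\Lambda,Y)=Y$ whenever $\sigma_Y$ is bijective.

\begin{proposition}\label{simples}
The simple objects of $\cW$ can be numbered $S_1,\dots,S_{2m}$ so that, with
$k'=2m+1-k$,
\[
S_{k'}=S_k^*,\qquad\Ext^1(S_k,S_l)=0\quad\text{for }k\le l .
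\]
Put $d_k=\dim\Hyp(S_k)\in\Z^{G_v}$ for $k\le m$. There are homomorphisms
$c_1,\dots,c_m:\Z^{G_v}\to\Z$ with $c_k(d_l)=\delta_{kl}$.
\end{proposition}

\begin{proof}
The algebra $\Lambda'$ is Morita equivalent to the path algebra of a quiver
without oriented cycles, and $\cW$ is closed under extensions. So a simple
object $S$ of $\cW$ has only scalar endomorphisms and no self-extensions, and
the Tits form of $Q$ equals $1$ on $\dim S$. On a vector $(d,d)$ this form is
$2\sum_id_i^2-\sum_\gamma d_{s(\gamma)}d_{t(\gamma)}$, which is even because
the oriented edges come in pairs. Hence $S^*\not\cong S$.

Choose $S_1$ to be projective in $\cW$. Then $S_{1'}=S_1^*$ is injective.
Remove these two objects from the quiver of $\Lambda'$ and continue in the
same way. This gives the numbering.

Let $\ell_k$ be the Euler form of $Q$ with its first argument fixed at the
projective cover of $S_k$ in $\cW$. Then $\ell_k(\dim S_l)=\delta_{kl}$. Since
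$(d_l,d_l)=\dim S_l+\dim S_{l'}$, we may take $c_k(d)=\ell_k(d,d)$.
\end{proof}

Let $L=L(G,f)$ be the subgroup of $\Z^{G_v}$ generated by $d_1,\dots,d_m$. It
is a direct summand of rank $m$.

\begin{proposition}\label{full}
We have $L=\Z^{G_v}$ in each of the following cases.

1. $(Jf)_i\ge2f_i$ for all $i$.

2. $G$ and $f$ are as in Example 2, with $n\ge4$ and
$\lambda\in[\alpha_n,\beta_n]$.
\end{proposition}

\begin{proof}
It suffices to show that $F=U=0$, for then $\cW$ contains all modules and
$m=|G_v|$. In both cases $(Jf)_i>f_i$ for all $i$. So $\theta$ is positive on
the indecomposable injective modules and negative on the indecomposable
projective ones. If $I$ is an indecomposable injective, then $I_{>0}$ is
nonzero and therefore contains the socle of $I$. Since $\Hom(F,I_{>0})=0$ for
every such $I$, we get $F=0$.

Suppose that $U\ne0$. As $U\in\cC_{>0}$, it has no projective summands. Let
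$\tau$ be the Auslander--Reiten translation. For $X\in\cC_{>-\eps_0}$ the
space $\Hom(X,\tau U)$ is dual to $\Ext^1(U,X)=0$. Hence $\tau U\in\cC_{<0}$,
and $\theta(U)>0>\theta(\tau U)$. If $U$ has dimension $x$ at the sources and
$y$ at the sinks, then $\tau U$ has dimensions $Jz-x$ and $z$, where $z=Jx-y$.

In case 1 we obtain a contradiction at once:
\[
\theta(U)-\theta(\tau U)=(2f-Jf)\cdot(x+z)\le0 .
\]

In case 2 the quiver $Q$ has two components, which are exchanged by duality.
Since $\cW$ is closed under duality, $U$ has a nonzero part on the component
whose leaves are sources. Let $U'$ be the direct sum of the images of this
part under all permutations of the leaves. Then $U'\in\cC_{>0}$ and
$\tau U'\in\cC_{<0}$. So $\Hom(U',\tau U')=0$, that is, $\Ext^1(U',U')=0$.

Let $U'$ have dimension $x$ at each leaf and $y$ at the centre, and put
$\rho=nx/y\le\infty$. The Tits form $nx^2-nxy+y^2$ is positive, so
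$\rho\notin[\alpha_n,\beta_n]$. Since $\theta(U')>0$, we have $\rho>\lambda$.
Hence $\rho>\beta_n$. The corresponding ratio for $\tau U'$ is
\[
n-\frac\rho{\rho-1}>n-\frac{\beta_n}{\beta_n-1}=\beta_n\ge\lambda .
\]
This contradicts $\theta(\tau U')<0$.
\end{proof}

\section{Analogue of the Gabriel theorem for an arbitrary graph}

We first bring every representation that is close to locally-scalar to a
triangular form.

\begin{proposition}\label{triang}
Let $V$ be a $\delta$-representation over $B$, with $0\le\delta<\eps_0$. There
are $B$-modules $E_k=E_{k'}$ and a path of representations $V(y)$,
$0\le y\le1$, with the following properties.

1. $V(1)$ is congruent to $V$, and
$V(0)=\bigoplus_{k=1}^m\Hyp(S_k)\otimes E_k$.

2. In the decomposition $\widehat{V(0)}=\bigoplus_{k=1}^{2m}S_k\otimes E_k$,
the difference between the maps of $V(y)$ and those of $V(0)$ sends each
summand into the sum of the preceding ones.

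In particular, $\dim V=\sum_{k\le m}d_k\otimes[E_k]$ and $[E_k]=c_k(\dim V)$.
\end{proposition}

\begin{proof}
Put $Y=\widehat V$. We claim that $\sigma_Y$ is invertible. This map is the
image of a fixed matrix over $A_\delta$, namely the corresponding map for the
tautological representation. A noninvertible positive element of a
$C^*$-algebra has a nonzero kernel in some Hilbert space representation. So it
suffices to prove that $\sigma_Y$ and $\sigma_Y^*$ are injective when $V$ is a
$\delta$-representation on Hilbert spaces.

Let $\sigma_Yv=0$. The image $Y'$ of $v:F_0\to Y$ is finite-dimensional, and
it lies in $\cC_{\le\delta}$ by Lemma~\ref{bounded}. So $v=0$ by
Proposition~\ref{sigma}.

Let $\sigma_Y^*v=0$. The space $\Hom(F_1,Y)$ is a finite direct sum of vertex
spaces of $Y$. Regarded as vectors of $Y^*$, the components of $v$ generate a
finite-dimensional submodule $Y'$ of $Y^*=Y$, and $Y'\in\cC_{\le\delta}$.
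Orthogonal projection is a surjective morphism $Y\to Y'^*$. So $v$ belongs to
$\Hom(F_1,Y'^*)$ and is orthogonal to the range of $\sigma_{Y'^*}$. But
$Y'^*\in\cC_{\ge-\delta}$, so this map is surjective and $v=0$. The claim is
proved.

We return to $V$ over $B$. By the claim, $Y$ is a $\Lambda'$-module. As
$\Lambda\to\Lambda'$ is an epimorphism, the action of $\Lambda'$ commutes with
that of $B$. Write $1=e_1+\dots+e_{2m}$ in $\Lambda'$, with orthogonal
idempotents $e_k$ such that $e_k$ is the identity on $S_k$. By
Proposition~\ref{simples}, $e_l\Lambda'e_k=0$ for $l>k$, and
$e_k\Lambda'e_k=\End_\C(S_k)$. Hence the spaces $Y^k=(e_1+\dots+e_k)Y$ are
submodules of $Y$ and direct summands over $B$. Moreover,
$Y^k/Y^{k-1}\cong S_k\otimes E_k$ for some $B$-modules $E_k$.

Let $(Y^k)^\perp$ be the submodule of $Y$ whose space at $i^\pm$ is the
orthogonal complement of $Y^k_{i^\mp}$. It is isomorphic to $(Y/Y^k)^*$, and
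the quotient by it is isomorphic to $(Y^k)^*$. So $(Y^k)^\perp$ is filtered by
modules of the form $S_l\otimes E$ with $l\le2m-k$, and the quotient is
filtered by such modules with $l>2m-k$. There are no nonzero morphisms between
these modules for different $l$. Therefore $(Y^k)^\perp=Y^{2m-k}$.

Take the orthogonal decomposition $V_i=\bigoplus_kV_i^k$ with
$Y^k_{i^+}=V_i^1\oplus\dots\oplus V_i^k$. By what we have just shown,
$Y^k_{i^-}=V_i^{1'}\oplus\dots\oplus V_i^{k'}$. Let $\Gamma^0_\gamma$ consist
of the blocks $V^k_{s(\gamma)}\to V^{k'}_{t(\gamma)}$ of $\Gamma_\gamma$. Then
$\Gamma^0_{\bar\gamma}=(\Gamma_\gamma^0)^*$, and the $\Gamma^0_\gamma$ define
the representation $\bigoplus_{k\le m}\Hyp(Y^k/Y^{k-1})$.

Consider the path $\Gamma^0+y(\Gamma-\Gamma^0)$, and apply to it the block
diagonal congruence induced by the isomorphisms
$Y^k/Y^{k-1}\cong S_k\otimes E_k$, $k\le m$. This identifies $E_{k'}$ with
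$E_k$, and the resulting path has properties 1 and 2.
\end{proof}

The representations $\Hyp(S_k)$ may be far from locally-scalar, and so may the
representations $V(y)$. We repair the whole path at once by means of the
sequences (\ref{res}).

\begin{proposition}\label{homotopy}
For $0<\eps\le\eps_0$ there are finite-dimensional $\eps$-representations
$R_k$ and $R'_k$, $k=1,\dots,m$, with $\dim R_k-\dim R'_k=d_k$ and with the
following property. If $V$ is a $\delta$-representation over $B$ with
$0\le\delta<\eps$, and $E_k$ are the modules of Proposition~\ref{triang}, then
\begin{equation}\label{key}
V\oplus\bigoplus_{k=1}^mR'_k\otimes E_k\ \sim_\eps\
\bigoplus_{k=1}^mR_k\otimes E_k .
\end{equation}
\end{proposition}

\begin{proof}
For $k=1,\dots,2m$ choose a sequence $0\to N_k\to M_k\to S_k\to0$ as in
(\ref{res}), and let $\xi^k$ be a cocycle defining it. The modules $N_k$,
$N_k^*$ and $M_k$ all lie in $\cC_{<\eps}$. For $k\le m$ put
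\[
\widetilde R'_k=\Hyp(N_k\oplus N_{k'}),\qquad
\widetilde R_k=W\big(N_k\oplus N_{k'},\ \Hyp(S_k),\ \xi^k\oplus\xi^{k'}\big).
\]
By (\ref{ext}) and Lemma~\ref{bounded}, these representations are
$\eps$-bounded. By Proposition~\ref{scale} they are congruent to
$\eps$-representations $R'_k$ and $R_k$. Their dimensions differ by $d_k$.

Now take the path $V(y)$ of Proposition~\ref{triang}. Put
\[
N=\bigoplus_{k=1}^{2m}N_k\otimes E_k,\qquad
\xi=\bigoplus_{k=1}^{2m}\xi^k\otimes1,\qquad
W_{y,z}=W(N,V(y),z\xi)\quad(0\le y,z\le1).
\]
The modules $N$ and $N^*$ are $\eps$-bounded. We look at two sides of the
square of parameters.

On the side $y=1$, the module $\widehat W_{1,z}$ has a filtration with factors
$N$, $\widehat V$ and $N^*$. So $W_{1,z}$ is $\eps$-bounded for all $z$.

On the side $z=1$, consider the submodule $X\subset\widehat W_{y,1}$ of
(\ref{ext}). By property 2 in Proposition~\ref{triang}, the spaces
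$\bigoplus_{l\le k}(N_l\oplus S_l)\otimes E_l$ form a filtration of $X$ by
submodules. Its factors are $M_k\otimes E_k$. The quotient
$\widehat W_{y,1}/X$ is $N^*$. So $W_{y,1}$ is $\eps$-bounded for all $y$.

These two sides form a path of $\eps$-bounded representations from
\[
W_{1,0}=V(1)\oplus\bigoplus_{k\le m}\widetilde R'_k\otimes E_k
\qquad\text{to}\qquad
W_{0,1}=\bigoplus_{k\le m}\widetilde R_k\otimes E_k .
\]
Its ends are congruent to the two sides of (\ref{key}). Extend the path at
both ends by congruences, and apply Proposition~\ref{scale}.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a finite graph and $f$ a character. Let $L\subset\Z^{G_v}$ be the
direct summand of rank $m$ defined in \S~3.

1. For all sufficiently small $\eps>0$, the group $L$ is generated by the
dimensions of the finite-dimensional $\eps$-representations.

2. The algebra $A(G,f)$ is equivalent to $\C^m$ in $E$-theory, and
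\[
K_0(A(G,f))\cong\Hom(L,\Z)\cong\Z^m,\qquad K_1(A(G,f))=0 .
\]
The classes $[p_i]$ generate $K_0$. A relation $\sum_in_i[p_i]=0$ holds if and
only if the vector $(n_i)$ is orthogonal to $L$.

3. Let $V$ and $V'$ be locally-scalar representations with character $f$ over
a unital $C^*$-algebra $B$. Then $\dim V=\dim V'$ if and only if for every
$\eps>0$ there is a finite-dimensional $\eps$-representation $R$ with
\[
V\oplus(R\otimes B)\ \sim_\eps\ V'\oplus(R\otimes B).
\]
\end{theorem}

\begin{proof}
1. Let $0<\eps<\eps_0$. The dimension of a finite-dimensional
$\eps$-representation lies in $L$ by Proposition~\ref{triang}. Each $d_k$ is a
difference of two such dimensions by Proposition~\ref{homotopy}.

2. Write $c_k(d)=\sum_ic_{ki}d_i$. For $\delta\ge0$ the classes
$\sum_ic_{ki}[p_i]\in K_0(A_\delta)$ define an element
$\iota_\delta\in KK(\C^m,A_\delta)$. These elements are compatible with the
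maps $q_{\eps\delta}$. For $0<\eps\le\eps_0$ the classes $[R_k]-[R'_k]$ define
an element $\pi_\eps\in KK(A_\eps,\C^m)$. Writing Kasparov products as
compositions, we have
\begin{equation}\label{kk}
\pi_\eps\circ\iota_\eps=1,\qquad
\iota_\delta\circ\pi_\eps=[q_{\eps\delta}]\quad(0\le\delta<\eps).
\end{equation}
Indeed, the matrix entries of the first product are
$c_l(\dim R_k-\dim R'_k)=c_l(d_k)=\delta_{kl}$. The second equality is
(\ref{key}) for the tautological representation over $A_\delta$, because for
that representation $[E_k]=\sum_ic_{ki}[p_i]$.

Since $K$-theory is continuous, $K_*(A)=\varinjlim K_*(A_\eps)$. Hence
(\ref{kk}) shows that $\iota_0$ induces an isomorphism $K_*(\C^m)\to K_*(A)$.
So the classes $[E_k]$ of the tautological representation over $A$ form a
basis of $K_0(A)$, and they are integer combinations of the $[p_i]$. Also
$[p_i]=\sum_k(d_k)_i[E_k]$, by Proposition~\ref{triang}. This gives the stated
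description of $K_0$.

For the equivalence, let $D$ be a separable $C^*$-algebra. By (\ref{kk}), the
maps $\iota_\eps^*:E_*(A_\eps,D)\to E_*(\C^m,D)$ are surjective, and their
kernels are annihilated by the connecting maps $q^*$. So the inverse system
$E_*(A_{1/n},D)$ has limit $E_*(\C^m,D)$, and its $\varprojlim^1$ vanishes.
For any inductive limit of separable $C^*$-algebras there is a Milnor sequence
\cite[Chapter 7]{GHT}; in our case it reads
\[
0\to{\varprojlim}^1E_{*+1}(A_{1/n},D)\to E_*(A,D)\to
\varprojlim E_*(A_{1/n},D)\to0 .
\]
Therefore $\iota_0^*:E_*(A,D)\to E_*(\C^m,D)$ is bijective for all $D$. By the
Yoneda lemma, $\iota_0$ is invertible in $E$-theory.

3. Dimension is constant along paths, which gives one implication. Conversely,
let $\dim V=\dim V'$. We may assume that $\eps\le\eps_0$. The modules $E_k$
and $E'_k$ attached to $V$ and $V'$ have the same classes in $K_0(B)$. So
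$E_k\oplus B^r\cong E'_k\oplus B^r$ for some $r$ and all $k$. Put
\[
C=\bigoplus_{k\le m}\Big(R'_k\otimes(E_k\oplus B^r)\ \oplus\
R_k\otimes B^r\Big).
\]
By (\ref{key}), both $V\oplus C$ and $V'\oplus C$ are joined by paths of
$\eps$-representations to
\[
\bigoplus_{k\le m}\Big(R_k\otimes(E_k\oplus B^r)\ \oplus\
R'_k\otimes B^r\Big).
\]
Finally, $C$ is an orthogonal summand of $R\otimes B$ when $R$ is a large
enough multiple of $\bigoplus_k(R_k\oplus R'_k)$.
\end{proof}

Together with Proposition~\ref{full} and Examples 1 and 3, the theorem gives
the following.

\begin{corollary}
1. If $(Jf)_i\ge2f_i$ for all $i$, then the homomorphism $\C^{G_v}\to A(G,f)$
given by the vertex projections is an equivalence in $E$-theory. In
particular, the free spheres of Example 1 have $K_0=\Z[1]$ and $K_1=0$.

2. For every finite acyclic quiver $\Omega$ and every real weight $\vartheta$,
the algebra $C(\Omega,\vartheta)$ is equivalent to some $\C^m$ in $E$-theory.
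Its $K_1$-group vanishes, and its $K_0$-group is free and is generated by the
vertex projections.
\end{corollary}

\section{Sums of projections}

Let $n\ge5$. We recall the description of $\Sigma_n$ from \cite{KRS}. For
$j=0,1$, let $\Sigma^j$ be the sequence obtained from $j$ by iterating the map
$\lambda\mapsto1+1/(n-1-\lambda)$. Both sequences increase to $\alpha_n<2$,
and
\[
\Sigma_n=\Sigma^0\cup\Sigma^1\cup[\alpha_n,\beta_n]\cup
(n-\Sigma^1)\cup(n-\Sigma^0).
\]
Each step of the iteration is realized by a Coxeter functor. This functor is
an equivalence between the categories of representations, and it multiplies
the dimension of the space by $n-1-\lambda>1$. Now $\cP_{n,0}=\C$ and
$\cP_{n,1}=\C^n$. So $\cP_{n,\lambda}$ is a matrix algebra $M_N$ for
$\lambda\in\Sigma^0$, and is $M_N^{\oplus n}$ for $\lambda\in\Sigma^1$. In
each sequence $N$ is strictly increasing.

The substitution $P_i\mapsto1-P_i$ gives
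$\cP_{n,\lambda}\cong\cP_{n,n-\lambda}$. Shulman \cite{Shu} conjectured that
for fixed $n$ there are no other isomorphisms between algebras with different
parameters, and noted that this holds for $n\le4$. For $n\ge5$ she proved that
there is a continuum of isomorphism classes.

\begin{lemma}\label{dim}
Let $\lambda\in(\alpha_n,\beta_n)$ be rational, and let $N\ge1$ and
$k=\lambda N/n$ be integers. The space of irreducible representations of
$\cP_{n,\lambda}$ on $\C^N$ is a nonempty finite disjoint union of manifolds.
The largest of their dimensions is
\[
2N^2\,\frac{\lambda(n-\lambda)}n-N^2+1 .
\]
\end{lemma}

\begin{proof}
Fix the ranks $k_i$ of the projections, so that $\sum k_i=\lambda N$. Consider
the map $(P_i)\mapsto\sum P_i$ from the product of Grassmannians to the
Hermitian matrices of trace $\lambda N$. The orthogonal complement of the
image of its differential consists of the traceless Hermitian matrices that
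commute with all the $P_i$. So the map is a submersion at irreducible tuples.
The irreducible solutions therefore form a manifold, possibly empty, of
dimension $2\sum k_i(N-k_i)-N^2+1$. This number is largest when all $k_i$
equal $k$, and then it has the stated value. It remains to find an irreducible
solution with these ranks.

Orient the star towards its centre, and consider the dimension vector
$d=(N;k,\dots,k)$. Its Tits form $N^2-nNk+nk^2$ is negative. The reflections
$k\mapsto N-k$ and $N\mapsto nk-N$ preserve this form, so they keep $N$ and
$k$ positive. Applying them as long as they decrease $N+k$, we reach a vector
with $2k\le N$ and $2N\le nk$. This vector lies in the fundamental region and
has negative Tits form. By Kac's theorem \cite{Kac} it is a Schur root, that
is, a general representation of this dimension has only scalar endomorphisms.
Reflection functors and duality preserve this property, so $d$ is a Schur
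root.

By Schofield's theorem \cite[Theorem 6.1]{Sch2}, a general representation
whose dimension is a Schur root $d$ is stable for the weight
$\langle d,x\rangle-\langle x,d\rangle$, where $\langle\ ,\,\rangle$ is the
Euler form. In our case this weight is $N(x_1+\dots+x_n-\lambda x_0)$. King's
theorem turns such a representation into an irreducible locally-scalar one
with the character of Example 2.
\end{proof}

\begin{theorem}\label{proj}
Let $n\ge5$.

1. If $\lambda\in[\alpha_n,\beta_n]$, then $K_1(\cP_{n,\lambda})=0$, and
$K_0(\cP_{n,\lambda})\cong\Z^{n+1}$ has the basis $[1],[P_1],\dots,[P_n]$.

2. For $\lambda,\mu\in\Sigma_n$, the algebras $\cP_{n,\lambda}$ and
$\cP_{n,\mu}$ are isomorphic if and only if $\mu=\lambda$ or $\mu=n-\lambda$.
\end{theorem}

\begin{proof}
Part 1 follows from Theorem~\ref{main}, Proposition~\ref{full} and Example 2.

Let $\cP_{n,\lambda}\cong\cP_{n,\mu}$. The rank of $K_0$ is $1$ on
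$\Sigma^0\cup(n-\Sigma^0)$, is $n$ on $\Sigma^1\cup(n-\Sigma^1)$, and is $n+1$
on the segment. In the first two cases the size of the matrices determines
$\lambda$ up to the substitution $\lambda\mapsto n-\lambda$. So we may assume
that $\lambda,\mu\in[\alpha_n,\beta_n]$.

The algebra $\cP_{n,\lambda}$ has a tracial state \cite{Shu}. The functionals
on $K_0$ induced by its tracial states form a nonempty compact convex set in
the finite-dimensional space $\Hom(K_0,\mathbb R)$. Let $t$ be the centroid of
this set with respect to Lebesgue measure on its affine hull. Isomorphisms of
$C^*$-algebras carry centroids to centroids. In particular, $t$ is invariant
under the permutations of the $P_i$, so $t([P_i])=\lambda/n$. By part 1,
$t(K_0)=\Z+\Z\lambda/n$. Consequently
\[
\Z+\Z\,\frac\lambda n=\Z+\Z\,\frac\mu n .
\]
If one of $\lambda$, $\mu$ is irrational, then so is the other, and
$\mu/n\in\pm\lambda/n+\Z$. Both ratios lie in $(0,1)$, so $\mu=\lambda$ or
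$\mu=n-\lambda$.

Suppose that $\lambda$ and $\mu$ are rational. The numbers $\alpha_n$ and
$\beta_n$ are irrational, so $\lambda$ and $\mu$ lie in the open interval.
Choose $N$ such that $\lambda N/n$ and $\mu N/n$ are integers. The isomorphism
induces a homeomorphism between the spaces of irreducible representations on
$\C^N$. By Lemma~\ref{dim}, $\lambda(n-\lambda)=\mu(n-\mu)$. Again
$\mu=\lambda$ or $\mu=n-\lambda$.
\end{proof}

\begin{remark}
In part 1 of Theorem~\ref{main} one cannot take $\eps=0$. For irrational
$\lambda\in[\alpha_n,\beta_n]$ the star has no nonzero finite-dimensional
locally-scalar representations, while $L=\Z^{n+1}$.
\end{remark}

\begin{remark}
The condition $\bar\gamma\ne\gamma$ was used only to exclude self-dual simple
objects in Proposition~\ref{simples}. When $(Jf)_i\ge2f_i$ for all $i$, the
simple objects of $\cW$ are those of $Q$, and none of them is self-dual. So in
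this case loops represented by self-adjoint operators may be allowed. Hence
the free sphere with any number $N\ge2$ of self-adjoint generators has
$K_0=\Z$ and $K_1=0$.
\end{remark}

\begin{remark}
We have proved an equivalence with $\C^m$ in $E$-theory. We do not know
whether $\iota_0$ is always invertible in $KK$-theory.
\end{remark}

\begin{thebibliography}{99}

\bibitem{KR} {\it Kruglyak S.A., Roiter A.V.} Locally-scalar representations
of graphs in the category of Hilbert spaces. -- arXiv:math/0307163.

\bibitem{RKN} {\it Roiter A.V., Kruglyak S.A., Nazarova L.A.} Orthoscalar
representations of quivers on the category of Hilbert spaces. II. --
arXiv:0901.2296.

\bibitem{Ost} {\it Ostrovskyi V.} Special characters on star graphs and
representations of $*$-algebras. -- arXiv:math/0509240.

\bibitem{KRS} {\it Kruglyak S.A., Rabanovich V.I., Samoilenko Yu.S.} On sums
of projections. -- Funct. Anal. Appl., 2002, {\bf 36}, p.~182--195.

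\bibitem{Shu} {\it Shulman T.} On universal $C^*$-algebras generated by $n$
projections with scalar sum. -- arXiv:0707.3053.

\bibitem{HKKP} {\it Haiden F., Katzarkov L., Kontsevich M., Pandit P.} Towards
categorical K\"ahler geometry. -- arXiv:2609.00978.

\bibitem{King} {\it King A.D.} Moduli of representations of finite-dimensional
algebras. -- Quart. J. Math., 1994, {\bf 45}, p.~515--530.

\bibitem{Gur} {\it Gurvits L.} Classical complexity and quantum entanglement.
-- J. Comput. System Sci., 2004, {\bf 69}, p.~448--484.

\bibitem{UY} {\it Uhlenbeck K., Yau S.-T.} On the existence of
Hermitian--Yang--Mills connections in stable vector bundles. -- Comm. Pure
Appl. Math., 1986, {\bf 39}, p.~S257--S293.

\bibitem{Tho} {\it Thompson A.C.} On certain contraction mappings in a
partially ordered vector space. -- Proc. Amer. Math. Soc., 1963, {\bf 14},
p.~438--443.

\bibitem{Lan} {\it Langton S.G.} Valuative criteria for families of vector
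bundles on algebraic varieties. -- Ann. of Math., 1975, {\bf 101}, p.~88--110.

\bibitem{Asai} {\it Asai S.} The wall-chamber structures of the real
Grothendieck groups. -- Adv. Math., 2021, {\bf 381}, 107615.

\bibitem{KW} {\it King A.D., Walter C.H.} On Chow rings of fine moduli spaces
of modules. -- J. Reine Angew. Math., 1995, {\bf 461}, p.~179--187.

\bibitem{BG} {\it Banica T., Goswami D.} Quantum isometries and noncommutative
spheres. -- Comm. Math. Phys., 2010, {\bf 298}, p.~343--356.

\bibitem{Nagy} {\it Nagy G.} On the $K$-theory of the noncommutative circle.
-- J. Operator Theory, 1994, {\bf 31}, p.~303--309.

\bibitem{HRS} {\it Happel D., Reiten I., Smal{\o} S.O.} Tilting in abelian
categories and quasitilted algebras. -- Mem. Amer. Math. Soc., 1996,
{\bf 120}, N.~575.

\bibitem{EGNO} {\it Etingof P., Gelaki S., Nikshych D., Ostrik V.} Tensor
Categories. -- Amer. Math. Soc., 2015.

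\bibitem{BVdB} {\it Bondal A., Van den Bergh M.} Generators and
representability of functors in commutative and noncommutative geometry. --
Mosc. Math. J., 2003, {\bf 3}, p.~1--36.

\bibitem{GL} {\it Geigle W., Lenzing H.} Perpendicular categories with
applications to representations and sheaves. -- J. Algebra, 1991, {\bf 144},
p.~273--343.

\bibitem{Sch1} {\it Schofield A.} Semi-invariants of quivers. -- J. London
Math. Soc., 1991, {\bf 43}, p.~385--395.

\bibitem{GHT} {\it Guentner E., Higson N., Trout J.} Equivariant $E$-theory
for $C^*$-algebras. -- Mem. Amer. Math. Soc., 2000, {\bf 148}, N.~703.

\bibitem{Kac} {\it Kac V.G.} Infinite root systems, representations of graphs
and invariant theory, I, II. -- Invent. Math., 1980, {\bf 56}, p.~57--92;
J. Algebra, 1982, {\bf 78}, p.~141--162.

\bibitem{Sch2} {\it Schofield A.} General representations of quivers. -- Proc.
London Math. Soc., 1992, {\bf 65}, p.~46--64.

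\end{thebibliography}
\end{document}
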